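# Sharp regularity of the right-hand side for fully nonlinear elliptic equations on closed Hermitian manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a concave elliptic equation $f(\lambda(\chi+\sqrt{-1}\partial\bar\partial u))=\psi$ with a $\mathcal C$-subsolution on a closed Hermitian manifold. Székelyhidi and Yuan bounded $u$ in $C^{2,\alpha}$ in terms of two derivatives of $\psi$. We prove that if $f_i\gtrsim|\lambda|^{-p}$ on the level sets of $f$, then $2-2/p$ derivatives suffice, and that this exponent is optimal for every $p>1$. For $p=1$, Dini continuity of $\psi$ gives a $C^2$ bound. In particular, Hölder data suffice for all symmetric Gårding operators, and Lipschitz continuity is the exact threshold for all Hessian quotient equations.

## 1. Introduction

Let $(X,\omega)$ be a closed connected Hermitian manifold of dimension $n\ge2$, with metric $g$, and let $\chi$ be a smooth real $(1,1)$-form. Let $\Gamma\subsetneq\mathbb R^n$ be an open symmetric convex cone containing the positive cone $\Gamma_n$. Then $\sum\lambda_i>0$ on $\Gamma$. Let $f\in C^\infty(\Gamma)$ be symmetric and concave, with $f_i=\partial f/\partial\lambda_i>0$.

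Write $\lambda[u]$ for the eigenvalues of $\chi+\sqrt{-1}\partial\bar\partial u$ with respect to $\omega$, and call $u$ *admissible* if $\lambda[u]\in\Gamma$. We study admissible solutions of
$$f(\lambda[u])=\psi,\qquad \psi\ge\psi_0>\sup_{\partial\Gamma}f:=\sup_{\lambda'\in\partial\Gamma}\limsup_{\lambda\to\lambda'}f(\lambda),\tag{1.1}$$
where $\psi_0$ is a constant.

A function $\underline u\in C^2(X)$ is a *$\mathcal C$-subsolution* if $(\lambda[\underline u](x)+\Gamma_n)\cap\{f=\psi(x)\}$ is bounded for every $x$. If (1.1) has a solution, there are then $\delta,R>0$ such that
$$\lambda[\underline u]-\delta\mathbf 1+R\mathbf e_i\in\Gamma,\qquad f(\lambda[\underline u]-\delta\mathbf 1+R\mathbf e_i)\ge\psi+\delta\qquad(1\le i\le n)\tag{S}$$
on $X$ (see §2). Here $\mathbf 1=(1,\dots,1)$ and $\mathbf e_i$ is the standard basis.

Throughout, $C^s$ means $C^{0,s}$ for $0<s\le1$ and $C^{1,s-1}$ for $1<s<2$. Thus $s=1$ is the Lipschitz case.

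### Previous results

* Székelyhidi [Sz] proved the $C^{2,\alpha}$ estimate for (1.1) under a $\mathcal C$-subsolution and a growth condition on $f$ along rays. Yuan [Y, Theorem 1.2] removed the growth condition. Both estimates depend on $\|\psi\|_{C^2}$.
* Guo and Song [GS] obtained a gradient estimate for Lipschitz $\psi$ for a broad class of operators. Their second-order estimates still use $\|\psi\|_{C^2}$.
* For the Monge–Ampère equation on Kähler manifolds, Chen and He [CH] treated $\psi\in W^{1,q}$ with $q>2n$. Li, Wang and Zheng [LWZ] recently proved the $C^{2,\alpha}$ estimate for $\psi\in C^\alpha$.
* The latter estimate was extended to $k$-Hessian equations by Xu [Xu] on Kähler manifolds, and by Jin, Liu and Zhang [JLZ] on Hermitian manifolds. These proofs use auxiliary parabolic flows, and [JLZ] uses a strict concavity inequality for $\log\sigma_k$.

### New results

For $1\le p<\infty$ consider the following condition.

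$(E_p)$ For each compact interval $I\subset(\sup_{\partial\Gamma}f,\sup_\Gamma f)$ there is $c>0$ such that $f_i(\lambda)\ge c(1+|\lambda|)^{-p}$ for all $i$ whenever $f(\lambda)\in I$.

**Theorem 1.** *Assume $(E_p)$ and (S). Let $u\in C^3(X)$ be an admissible solution of (1.1) with $\sup_Xu=0$.*

*(a) Let $p>1$ and $s=2-2/p$. For every $\alpha\in(0,1)$ with $\alpha\le s$,*
$$\|u\|_{C^{2,\alpha}(X)}\le C,$$
*where $C$ depends only on $X,\omega,\chi,f,p,\alpha,\psi_0,\delta,R$ and upper bounds for $\|\underline u\|_{C^2}$ and $\|\psi\|_{C^s}$.*

*(b) Let $p=1$. Suppose that $\psi$ has a concave nondecreasing modulus of continuity $\varpi$ with $\int_0^1\varpi(r)\,dr/r<\infty$. Then $\|u\|_{C^2(X)}\le C$, where $C$ depends only on $X,\omega,\chi,f,\psi_0,\delta,R,\varpi$ and an upper bound for $\|\underline u\|_{C^2}$.*

As in [Y], no growth condition along rays is imposed. We assume neither homogeneity nor strict concavity, and $\underline u$ need not be admissible. The following examples are verified in §4.

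1. **Gårding operators.** Let $\mathsf P$ be a nonconstant symmetric homogeneous hyperbolic polynomial, positive on its Gårding cone $\Gamma\supset\Gamma_n$. Then $f=\log\mathsf P$ satisfies $(E_1)$, hence every $(E_p)$. So $C^\alpha$ data give a $C^{2,\alpha}$ bound for every $\alpha\in(0,1)$, and Dini data give a $C^2$ bound. Besides $\sigma_k$, this covers the Monge–Ampère equation for $(n-1)$-plurisubharmonic functions [TW] and all products $\prod_{i_1<\dots<i_k}(\lambda_{i_1}+\dots+\lambda_{i_k})$.
2. **Hessian quotients.** For $1\le l<k\le n$, the function $f=\log(\sigma_k/\sigma_l)$ on $\Gamma_k$ satisfies $(E_2)$. So Lipschitz data suffice. This includes the $J$-equation.
3. For $p>1$, the function $f=-\sum\lambda_i^{1-p}$ on $\Gamma_n$ satisfies $(E_p)$.

The exponent in Theorem 1 cannot be lowered.

**Theorem 2.** *Let $X=\mathbb C^n/(3\mathbb Z)^{2n}$, and let $\chi=\omega$ be the standard flat form. Consider one of the following cases:*

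*(i) $f=-\sum\lambda_i^{1-p}$ on $\Gamma_n$, with $p>1$ and $0<s<2-2/p$;*

*(ii) $f=\log(\sigma_k/\sigma_l)$ on $\Gamma_k$, with $1\le l<k\le n$ and $0<s<1$;*

*(iii) $f=-\sum e^{-\lambda_i}/\lambda_i$ on $\Gamma_n$, with $0<s<2$.*

*Then there are smooth admissible functions $u_\tau$ such that $\psi_\tau=f(\lambda[u_\tau])$ is bounded in $C^s$ and $\underline u=0$ satisfies (S) with fixed $\delta,R$, but $\sup_X|\partial\bar\partial u_\tau|\to\infty$ as $\tau\to0$.*

Case (iii) shows that some hypothesis like $(E_p)$ is needed. In the full class of [Y], no exponent below $2$ works.

**Corollary 3.** *Assume $\sup_{\partial\Gamma}f=-\infty$ and $(E_p)$ with $p>1$, and let $\psi\in C^{s}$ with $s=2-2/p$. Suppose that (S) holds and that some smooth admissible $\bar u$ has $f(\lambda[\bar u])\le\psi$. Then $f(\lambda[u])=\psi+c$ for some constant $c$ and some admissible $u\in C^{2,\alpha}$, with $\alpha$ as in Theorem 1.*

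*If $f(\lambda+t\mathbf e_n)\to\infty$ as $t\to\infty$ for all $\lambda\in\Gamma$, the hypotheses on $\underline u$ and $\bar u$ can be replaced by the existence of one smooth admissible function.*

Theorem 1(a) contains the a priori estimates of [LWZ, Xu, JLZ]. To my knowledge it is new for general operators, in particular for the $(n-1)$-plurisubharmonic equation when $n\ge3$ and for Hessian quotients. Theorem 1(b) appears to be new even for the Monge–Ampère equation on Kähler manifolds.

### Method and credits

The Hessian bound is proved without differentiating the equation. We maximize a second divided difference of $u$ over three moving points and a variable weight.

Three-point maximum principles go back to Korevaar [K] and Ishii–Lions [IL]. Hung, Liu and Trudinger [HLT] recently used one to obtain interior estimates for the real $\sigma_2$ and Monge–Ampère equations with Dini data.

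Here the points are coupled by unitary rotations. This is a finite-difference counterpart of the treatment of third-order terms in [HMW, CM]. The exponent $2-2/p$ comes from a weight that changes behaviour at a length scale depending on the point.

The reduction to $|Du|^2\ll|D^2u|$ is also used in [JLZ]. Our counterexamples are in the spirit of Wang's [W]. A Lipschitz threshold for interior estimates for the real $\sigma_2/\sigma_1$ equation was found by Ji and Liang [JL].

## 2. Preliminaries

We first justify (S). The set $\{f\ge\psi(x)\}$ is nonempty and closed in $\mathbb R^n$, is stable under adding $\overline{\Gamma_n}$, and has boundary $\{f=\psi(x)\}$. Suppose that $\lambda[\underline u](x)+R\mathbf e_i$ stays outside it for all $R$. Moving these points in the direction $\mathbf 1$ then gives an unbounded subset of $(\lambda[\underline u](x)+\Gamma_n)\cap\{f=\psi(x)\}$, which is impossible. Strict monotonicity, continuity and compactness now give (S).

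By (S) there is a controlled constant $t_0>0$ with
$$\psi_0\le\psi\le f(t_0\mathbf 1)-\delta.\tag{2.1}$$
So $(E_p)$ applies with a uniform constant.

Put $\mathfrak g=\chi+\sqrt{-1}\partial\bar\partial u$ and $\lambda=\lambda[u]$. We identify $(1,1)$-forms with Hermitian forms. At a given point, let $E_1,\dots,E_n$ be a unitary eigenbasis of $\mathfrak g$, and set
$$\mathcal F=\sum f_i(\lambda),\qquad f_{\min}=\min_i f_i(\lambda),\qquad Lw=\sum_i f_i(\lambda)\,w_{j\bar k}E_i^j\overline{E_i^k}.$$
We shall use Schur's theorem: the diagonal of a Hermitian matrix lies in the convex hull of the permutations of its eigenvalue vector.

Fix finitely many holomorphic charts, each defined near the closed ball $\overline{\mathbb B}_4$, whose unit balls $\mathbb B_1$ cover $X$. Let $D$ denote real coordinate derivatives, and put
$$M=1+\max_{\rm charts}\max_{\overline{\mathbb B}_3}\|D^2u\|,\qquad K=1+\max_{\rm charts}\max_{\overline{\mathbb B}_3}\|Du\|^2 .$$

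We use the Liouville theorem of Székelyhidi [Sz, Theorem 20], which extends that of Dinew and Kołodziej:

*Let $\Gamma'\subsetneq\mathbb R^n$ be an open symmetric convex cone containing $\Gamma_n$, and let $v$ be bounded and Lipschitz on $\mathbb C^n$. Suppose that the complex Hessian of every $C^2$ function touching $v$ from above has eigenvalues in $\overline{\Gamma'}$ at the contact point. Suppose also that for functions touching from below the eigenvalues lie outside $\Gamma'$. Then $v$ is constant.*

The next lemma follows the arguments of [B, Sz, Y]. We give the proof to show that no regularity of $\psi$ is used.

**Lemma 4.** *Assume (1.1) and (S).*

*(a) $\operatorname{osc}u\le C$.*

*(b) $L(\underline u-u)\ge\delta(1+\mathcal F)-Rf_{\min}$.*

*(c) Along any sequence of solutions with uniform $\psi_0,\delta,R,\|\underline u\|_{C^2}$ and with $M\to\infty$, we have $K/M\to0$.*

*Proof.* (a) Let $w=u-\underline u-\sup(u-\underline u)$. Since $\Delta_\omega w\ge-C$, we have the standard bound $\|w\|_{L^1}\le C$.

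Fix a small $\epsilon>0$ and apply the Alexandrov–Bakelman–Pucci inequality to $w+\epsilon\|z\|^2$ in a coordinate ball centred at a minimum point of $w$. This gives a set $\Sigma$ on which $D^2w\ge-2\epsilon I$ and $w\le\inf w+\epsilon$, with $\int_\Sigma\det(D^2w+2\epsilon I)\ge c\epsilon^{2n}$.

On $\Sigma$ the ordered eigenvalues satisfy $\lambda_i\ge\lambda_i[\underline u]-\delta$. Then (S) forces $\lambda_i\le\lambda_i[\underline u]-\delta+R$. So $D^2w$ is bounded on $\Sigma$, and $|\Sigma|\ge c$. The $L^1$ bound gives $\inf w\ge-C$.

(b) Let $d$ be the diagonal of $\chi+\sqrt{-1}\partial\bar\partial\underline u$ in the basis $E_i$. The vectors that satisfy (S) in place of $\lambda[\underline u]$ form a symmetric convex set, so $d$ satisfies (S). Concavity gives $\sum_jf_j(d_j-\delta-\lambda_j)+Rf_i\ge\delta$ for every $i$.

(c) Otherwise $K_j\ge cM_j\to\infty$ along a subsequence. Let $x_j$ realize the maximum in $K_j$. We may assume that $x_j\to x_\infty$ in one chart. The functions $v_j(z)=u_j(x_j+z/\sqrt{K_j})$ have uniformly bounded $C^2$ norms on balls exhausting $\mathbb C^n$. A subsequence converges in $C^1_{\rm loc}$ to a bounded Lipschitz function $v$ with $Dv(0)\ne0$. After a linear change of coordinates, $g(x_\infty)$ is Euclidean.

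Let $\mathcal K$ be the recession cone of the closed convex set $\{f\ge\psi_0\}$. It is symmetric, and $\overline{\Gamma_n}\subset\mathcal K\subset\overline\Gamma$. Take any limit of the eigenvalues of $\partial\bar\partial v_j$ along a bounded sequence of points. It is also a limit of $\lambda[u_j]/K_j$, so it lies in $\mathcal K$.

Suppose that this limit is interior to $\mathcal K$. Then $\lambda[u_j]-t_0\mathbf 1\in\mathcal K$ for large $j$. The concave function $f$ is then bounded below, hence nondecreasing, on the ray from $t_0\mathbf 1$ through $\lambda[u_j]$. This contradicts (2.1).

So all such limits lie in $\partial\mathcal K$. Passing test functions to the limit, we see that $v$ satisfies the hypotheses of the Liouville theorem with $\Gamma'=\operatorname{int}\mathcal K$. This contradicts $Dv(0)\ne0$. ∎

## 3. The Hessian estimate

**Proposition 5.** *Under the hypotheses of either part of Theorem 1, $M\le C$.*

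Suppose not. Then there is a sequence $(u,\psi,\underline u)$ with uniform data and $M\to\infty$. We suppress its index. By Lemma 4,
$$K=o(M).$$

We shall fix a large constant $\Lambda\ge1$ and use these conventions:

* $C,c,O(\cdot)$ are independent of $\Lambda$ and of the index.
* $C_\Lambda,c_\Lambda,O_\Lambda(\cdot)$ may depend on $\Lambda$, but not on the index.
* $o(\cdot)$ refers to the limit along the sequence with $\Lambda$ fixed.

All assertions are for indices that are large depending on $\Lambda$.

If $p>1$, put $\varpi(r)=r^s$ and $\gamma=s/4$. If $p=1$, put $\gamma=1/4$. In that case we replace $\varpi(r)$ by $2\int_0^1\varpi(qr)\,dq$, so that $\varpi\in C^1(0,\infty)$. In both cases $0<\gamma<1/2$.

### Step 1. The weight

Let $t=\underline u-u-\min_X(\underline u-u)$. By Lemma 4(a), $0\le t\le t_1$ for a uniform constant $t_1$.

Choose $\phi\in C^1(\mathbb R)\cap L^1(\mathbb R)$, independent of the index, such that
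$$0\le\phi\le\frac1{2p},\qquad-\frac{e^{-\Lambda t_1}}\Lambda\le\dot\phi\le C_\Lambda,\tag{3.1}$$
and such that, for $\zeta\le\zeta_0$,
$$\phi(\zeta)=\begin{cases}e^{\gamma\zeta}/(4p),&p>1,\\ e^{\gamma\zeta}/4+\Lambda\varpi(e^{\zeta/2}),&p=1.\end{cases}\tag{3.2}$$
For $p>1$ take $\zeta_0=0$. For $p=1$ take $\zeta_0\le0$ so negative that $\phi(\zeta_0)\le1/4$ and $\int_{-\infty}^{\zeta_0}\phi\le1$. This is possible by the Dini condition. Beyond $\zeta_0$, let $\phi$ level off and then decrease slowly to zero.

Fix a smooth function $\eta\ge0$ on $\mathbb C^n$ with $\eta=0$ on $\mathbb B_1$ and $\eta=2$ on $\partial\mathbb B_2$. For $m>0$ and $T>0$ define, in each chart,
$$\mu(x)=m\exp\big(\eta(x)-e^{\Lambda t(x)}\big),\qquad e^\zeta=T(\sqrt\Lambda\,\mu)^p,\qquad G(x,T)=T\mu\exp\Big(-\int_{-\infty}^\zeta\phi\Big).$$
Then $c_\Lambda\mu\le G/T\le\mu$, and $G/T$ extends continuously to $T=0$ with value $\mu$. Regarding $G$ as a function of $T$ and $\mu$, we have
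$$\frac{\partial\log G}{\partial\log T}=1-\phi,\qquad\frac{\partial\log G}{\partial\log\mu}=1-p\phi,\qquad\frac12\le1-p\phi\le1-\phi\le1.\tag{3.3}$$

### Step 2. The three-point function

Write $\cdot$ and $\|\ \|$ for the real Euclidean product and norm of a chart. Let $\mathcal P$ be the compact set of all $(x,e,\tau_+,\tau_-,\xi)$, in any of the charts, with
$$x\in\overline{\mathbb B}_2,\quad g_x(e,e)=1,\quad\tau_-\le0\le\tau_+,\quad r:=\tau_+-\tau_-\le M^{-1/2},\quad\|\xi\|\le M^{2/3}.$$
Put
$$T=-\tfrac12\tau_+\tau_-\le r^2/8,\qquad z=x+T\xi,\qquad y_\pm=z+\tau_\pm e.$$
These points lie in $\mathbb B_3$. When $T>0$, let $\theta_\pm=|\tau_\mp|/r$. Then
$$\sum\theta_\pm=1,\qquad\sum\theta_\pm\tau_\pm=0,\qquad\sum\theta_\pm\tau_\pm^2=2T.$$

Set $\mathcal H=\theta_+u(y_+)+\theta_-u(y_-)-u(x)$. We have
$$\frac{\mathcal H}T=\frac2r\int_0^1\big[Du(z+q\tau_+e)-Du(z+q\tau_-e)\big]e\,dq+\int_0^1Du(x+qT\xi)\xi\,dq.$$
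The first term is an average of $D^2u(e,e)$. Since $u\in C^3$, the function $\mathcal H/T$ extends to a Lipschitz function on $\mathcal P$. It equals $D^2u(x)(e,e)$ when $r=0$ and $\xi=0$. Moreover,
$$\mathcal H/T\le C\min(M,\sqrt K/r)+\sqrt K\|\xi\|.\tag{3.4}$$

We have $\Delta_\omega u\ge-C$, and a change of chart alters $D^2u$ by $O(\sqrt K)$ beyond its tensorial transformation. Hence $\max_{\mathcal P}D^2u(x)(e,e)\ge cM$. We may therefore choose $m$, the same in all charts, so that
$$\max_{\mathcal P}\big(\mathcal H/T-\|\xi\|^2-G/T\big)=0.$$
By (3.4), this $m$ satisfies $cM\le m\le C_\Lambda M$.

Taking $r=0$ and $\xi=0$ gives $D^2u\le\mu g$ on $\overline{\mathbb B}_2$. Hence $1+|\lambda|\le C\mu$ there, and
$$c_\Lambda M\le G/T\le\mu\le C_\Lambda M,\qquad f_{\min}\ge c\mu^{-p}.\tag{3.5}$$

Fix a maximum point. By (3.4) and (3.5), it satisfies $\|\xi\|\le C\sqrt M$ and
$$r\le C_\Lambda\sqrt K/M=o(M^{-1/2}).\tag{3.6}$$
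So the upper constraints on $r$ and $\xi$ are strict.

Also $T>0$. Otherwise, replace $\tau_\pm$ by $\tau_\pm\pm\epsilon$. For this fixed $u$, the function $\mathcal H/T$ changes by at most a multiple of $\epsilon$. By (3.2), $G/T$ drops by at least a positive multiple of $\epsilon^{2\gamma}$. Since $2\gamma<1$, this contradicts maximality.

Near the maximum we may thus use $(x,y_+,y_-,\theta_+)$ as independent variables. In these variables
$$h=y_+-y_-,\qquad T=\tfrac12\theta_+\theta_-\,g_x(h,h),\qquad v:=T\xi=\theta_+y_++\theta_-y_--x,$$
and the $C^2$ function
$$\mathcal Q=\mathcal H-\|v\|^2/T-G(x,T)$$
attains its maximum value $0$.

Let $(\ ,\ )$ and $|\ |$ be the Hermitian product and norm of $g$ at the maximum point $x$. The product is complex linear in the first slot. Differentiating $\mathcal Q$ in $y_\pm$ gives
$$Du(y_\pm)Y=2\xi\cdot Y+\nu\tau_\pm\operatorname{Re}(Y,e),\qquad\nu:=G_T-\|\xi\|^2.\tag{3.7}$$
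Averaging with the weights $\theta_\pm$, and using (3.3) and (3.5), we get
$$\|\xi\|\le\sqrt K,\qquad c_\Lambda M\le\nu\le C_\Lambda M.\tag{3.8}$$

Finally, $x\notin\partial\mathbb B_2$. Otherwise, view the same three points and weights in a chart in which $x\in\mathbb B_1$, and mark the new quantities with tildes. Taylor expansion of the transition map gives $\tilde r=(1+o(1))r$, $\tilde T=(1+o(1))T$ and $\|\tilde v\|\le C(\|v\|+T)$. So $\|\tilde\xi\|\le C\sqrt K$, and the new configuration belongs to $\mathcal P$.

Since $\tilde\mu=e^{-2}\mu$, (3.3) gives $\tilde G\le G/2$. But $\mathcal H\ge G$ is unchanged. Hence $\tilde{\mathcal Q}\ge G/2-CTK>0$, a contradiction.

Thus $\mathcal Q$ has an unconstrained local maximum.

### Step 3. A second variation

From now on $\phi$ and $\dot\phi$ are evaluated at the maximum. Put
$$\Theta=\Lambda e^{\Lambda t(x)}\in[\Lambda,C_\Lambda],\qquad\varepsilon=\Lambda/\Theta\in[e^{-\Lambda t_1},1].$$
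Define $\beta\in\mathbb C^n$ and a skew-Hermitian map $B$ by requiring, for all $a\in\mathbb C^n$,
$$2(1-\phi)\operatorname{Re}(a,\beta)=(1-p\phi)\Theta\,Dt(a),\qquad Ba=(a,\beta)e-(a,e)\beta.\tag{3.9}$$
Then $|\beta|+\|B\|=O_\Lambda(\sqrt K)=o(\sqrt M)$. So $r\|B\|=o(1)$.

For $a\in\mathbb C^n$ write
$$b=(a,\beta),\qquad a_e=\operatorname{Re}(a,e),\qquad N=\big(|a|^2+|b|^2+M|(a,e)|^2\big)^{1/2}.$$
All error terms below are uniform in $a$. Note that $Ba=be+o(N)$.

Choose complex linear isometries $A(y):(\mathbb C^n,g_x)\to(\mathbb C^n,g_y)$ with $A(x)=I$ and $\|A\|_{C^2}\le C$. For $|\tau|\le r$ set
$$Y(\tau)=A(z+\tau e)\exp(\tau B)a,\qquad Y_\pm=Y(\tau_\pm).$$
Using $\|z-x\|\le T\sqrt K$ and differentiating in $\tau$, we find
$$Y(0)=a+o(T\sqrt M N),\qquad\dot Y=be+O(|a|)+o(N),\qquad\ddot Y=o(\sqrt MN).\tag{3.10}$$
By Taylor's formula,
$$Y_\pm=a+O(rN),\qquad\sum\theta_\pm Y_\pm=a+o(T\sqrt MN).\tag{3.11}$$

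Move $(x,y_+,y_-,\theta_+)$ along the straight line with velocity $(a,Y_+,Y_-,\vartheta)$, where
$$\vartheta=\kappa Ta_e/r,\qquad\kappa=\nu/(2\|e\|^2).$$
Primes denote derivatives along this line at the maximum. The velocity is real linear in $a$. Therefore $Q(a):=\mathcal Q''$ is a **nonpositive real quadratic form**. We compute its terms in turn.

*The scale.* Put $\sigma=\log T$. By (3.10), $h'=r\big(be+O(|a|)+o(N)\big)$. By (3.6) and (3.8), $\vartheta/(\theta_+\theta_-)=\kappa ra_e/2=o(N)$. Since $2|b|^2-4(\operatorname{Re}b)^2=-2\operatorname{Re}(b^2)$, it follows that
$$\begin{aligned}\sigma'&=2\operatorname{Re}b+O(|a|)+o(N),\\ \sigma''&=-2\operatorname{Re}(b^2)+O(|a||b|+|a|^2)+o(N^2).\end{aligned}\tag{3.12}$$
In particular, $T'=O(TN)$ and $T''=O(TN^2)$.

*The penalty.* We have $r\vartheta=O_\Lambda(T\sqrt MN)$. Together with (3.11), this gives
$$v'=\kappa Ta_ee+o(T\sqrt MN),\qquad v''=2\vartheta h'=O_\Lambda(T\sqrt MN^2).$$
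Since $\|\xi\|=o(\sqrt M)$,
$$\Big(\frac{\|v\|^2}T\Big)''=\frac2T\|v'-T'\xi\|^2+2\xi\cdot v''-\|\xi\|^2T''=\kappa\nu Ta_e^2+o(TMN^2).$$

*The term $\mathcal H$.* Put
$$W(a)=\sum\theta_\pm D^2u(y_\pm)(Y_\pm,Y_\pm)-D^2u(x)(a,a).$$
By (3.7), $(Du(y_+)-Du(y_-))a=\nu ra_e$. Using also (3.11),
$$\mathcal H''=W(a)+2\vartheta\big(Du(y_+)Y_+-Du(y_-)Y_-\big)=W(a)+2\kappa\nu Ta_e^2+o(TMN^2).$$
Therefore
$$Q(a)=W(a)+\kappa\nu Ta_e^2-G''+o(TMN^2).\tag{3.13}$$

*The weight.* Put $\ell=\log\mu$. Then
$$\ell'=-\Theta Dt(a)+O(|a|),\qquad\ell''=-\Theta D^2t(a,a)-\Lambda\Theta\,(Dt(a))^2+O(|a|^2),$$
and
$$\frac{G''}G=\big((1-\phi)\sigma'+(1-p\phi)\ell'\big)^2+(1-\phi)\sigma''+(1-p\phi)\ell''-\dot\phi\,(\sigma'+p\ell')^2.\tag{3.14}$$
By the choice of $\beta$, the first square is at most $C|a|^2+o(N^2)$. By (3.3) and (3.9),
$$(1-p\phi)\Lambda\Theta(Dt(a))^2\ge2\varepsilon(\operatorname{Re}b)^2,\qquad|\sigma'|+|\ell'|\le C(|a|+|b|)+o(N).$$
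Also $-\dot\phi\le\varepsilon/\Lambda$ by (3.1). Estimate the term $C|a||b|$ in (3.12) by $\varepsilon|b|^2/4+C^2|a|^2/\varepsilon$. For $\Lambda$ large we obtain
$$\begin{aligned}\frac{G''}G\le{}&-(1-p\phi)\Theta D^2t(a,a)-2(1-\phi)\operatorname{Re}(b^2)\\&-2\varepsilon(\operatorname{Re}b)^2+\frac\varepsilon2|b|^2+\frac{C\Theta}\Lambda|a|^2+o(N^2).\end{aligned}\tag{3.15}$$

### Step 4. Using the equation

For a real quadratic form $q(a)$ define, with $f_i$ and $E_i$ taken at $x$,
$$\operatorname{Tr}q=\frac14\sum_if_i\,\big(q(E_i)+q(\sqrt{-1}E_i)\big).$$
Then $\operatorname{Tr}D^2t=Lt$ and $\operatorname{Tr}|a|^2=\mathcal F/2$. Since $b$ and $(a,e)$ are complex linear in $a$,
$$\operatorname{Tr}\operatorname{Re}(b^2)=0,\quad\operatorname{Tr}(\operatorname{Re}b)^2=\tfrac12\operatorname{Tr}|b|^2,\quad\operatorname{Tr}a_e^2=\tfrac12\operatorname{Tr}|(a,e)|^2\ge\tfrac14f_{\min}.\tag{3.16}$$

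The maps $a\mapsto Y_\pm$ are complex linear isometries. So they carry $(E_i)$ to unitary bases at $y_\pm$. Let $d^\pm$ be the diagonal of $\mathfrak g(y_\pm)$ in these bases. Schur's theorem and concavity give $d^\pm\in\Gamma$ and
$$\sum_if_i\,(d_i^\pm-\lambda_i)\ge f(d^\pm)-f(\lambda)\ge\psi(y_\pm)-\psi(x).$$
Averaging with the weights $\theta_\pm$, we get
$$\operatorname{Tr}\Big[W+2\sum\theta_\pm\chi_{y_\pm}(Y_\pm,Y_\pm)-2\chi_x(a,a)\Big]\ge\sum\theta_\pm\psi(y_\pm)-\psi(x).$$

By (3.10), the function $\tau\mapsto\chi_{z+\tau e}(Y(\tau),Y(\tau))$ has second derivative $o(MN^2)$. Its value at $0$ is $\chi_x(a,a)+o(TMN^2)$. So the $\chi$-terms in the bracket add up to $o(TMN^2)$.

Jensen's inequality, preceded by Taylor's formula if $s>1$, gives
$$\Big|\sum\theta_\pm\psi(y_\pm)-\psi(z)\Big|\le C\varpi(\sqrt T).$$
Moreover, $\|z-x\|\le T\sqrt K\le\sqrt T$. So $|\psi(z)-\psi(x)|$ is at most $C\varpi(\sqrt T)$ if $p\le2$, and at most $CT\sqrt K=o(G)$ if $p>2$. Consequently
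$$\operatorname{Tr}W\ge-C\varpi(\sqrt T)-o(G)\,(1+\operatorname{Tr}N^2).\tag{3.17}$$

Now combine (3.13), (3.15)–(3.17) and Lemma 4(b). Since $\kappa\nu T\ge c_\Lambda MG$,
$$\begin{aligned}\frac{\operatorname{Tr}Q+C\varpi(\sqrt T)}G\ge{}&\Big(\frac\delta2-\frac C\Lambda\Big)\Theta(1+\mathcal F)+\frac\varepsilon2\operatorname{Tr}|b|^2+c_\Lambda M\operatorname{Tr}|(a,e)|^2\\&-R\Theta f_{\min}-o(1+\operatorname{Tr}N^2).\end{aligned}$$
Take $\Lambda$ so large that $C/\Lambda\le\delta/8$. By (3.16), the third term absorbs $R\Theta f_{\min}$. The three positive terms absorb the last error, because
$$\operatorname{Tr}N^2=\mathcal F/2+\operatorname{Tr}|b|^2+M\operatorname{Tr}|(a,e)|^2.$$
So the right side is at least $\delta\Lambda/4$.

On the other hand, $Q\le0$ implies $\operatorname{Tr}Q\le\frac14f_{\min}Q(e)$. We conclude that
$$\boxed{\ \delta\Lambda G+f_{\min}|Q(e)|\le C\varpi(\sqrt T).\ }\tag{3.18}$$

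### Step 5. The gain at small scales

We claim that
$$\zeta\le\zeta_0\quad\Longrightarrow\quad Q(e)\le-c\mu\phi(\zeta).\tag{3.19}$$

Take $a=e$. Then $N^2\le2M$ and $|Y_\pm-e|\le Cr(1+\|B\|)=o(r\sqrt M)$. By (3.14), $G''=O_\Lambda(TM^2)$. By (3.6), $TM^2=o(rM^{3/2})$. With $U(w)=u(z+we)$, formula (3.13) becomes
$$Q(e)=\sum\theta_\pm\ddot U(\tau_\pm)-D^2u(x)(e,e)+o(rM^{3/2}).\tag{3.20}$$

Keep the vectors $z,e,\xi$ fixed, and define
$$H(y,S)=\frac{S\|\xi\|^2}{g_y(e,e)}+G\big(y,S\,g_y(e,e)\big),\qquad\mathcal R(w,S)=\big(u+H(\cdot,S)\big)(z+we-S\xi).$$
For $(w_-,w,w_+)$ near $(\tau_-,0,\tau_+)$, put $S=\frac12(w_+-w)(w-w_-)$. Apply $\mathcal Q\le0$ to the base point $z+we-S\xi$, the endpoints $z+w_\pm e$, and the weight $\theta_+=(w-w_-)/(w_+-w_-)$. This gives
$$(w-w_-)U(w_+)+(w_+-w)U(w_-)\le(w_+-w_-)\,\mathcal R(w,S),$$
with equality at $(\tau_-,0,\tau_+)$.

Differentiate twice in each of $w_+,w_-,w$ separately. With the derivatives of $\mathcal R$ taken at $(0,T)$, we find
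$$\begin{aligned}\ddot U(\tau_\pm)&\le\mathcal R_S+\tfrac14r|\tau_\mp|\,\mathcal R_{SS},\\ \mathcal R_S&\le\mathcal R_{ww}+(\tau_++\tau_-)\mathcal R_{wS}+\tfrac14(\tau_++\tau_-)^2\mathcal R_{SS}.\end{aligned}\tag{3.21}$$

The first and second derivatives of $G$ with respect to $(\log T,\ell)$ are $O_\Lambda(G)$. Also $D\ell=O_\Lambda(\sqrt K)$ and $D^2\ell=O_\Lambda(M)$. Hence at $(x,T)$,
$$D_y^2H=O_\Lambda(TM^2),\qquad D_yH_S=O_\Lambda(M\sqrt K),\qquad H_{SS}=G_{TT}.$$
Since $\|\xi\|\le\sqrt K$ and $TM\le1$, it follows that
$$\mathcal R_{ww}=D^2u(x)(e,e)+O_\Lambda(TM^2),\quad\mathcal R_{wS}=O_\Lambda(M\sqrt K),\quad\mathcal R_{SS}=G_{TT}+O_\Lambda(MK).$$
Each of $TM^2$, $rM\sqrt K$ and $r^2MK$ is $o(rM^{3/2})$. So (3.20) and (3.21) give
$$Q(e)\le\tfrac14\big(\tau_+^2+\tau_-^2+(\tau_++\tau_-)^2\big)G_{TT}+o(rM^{3/2}).$$

For $\zeta\le\zeta_0$ we have $\dot\phi\ge0$ and $G\ge cT\mu$. Therefore
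$$G_{TT}=-\frac G{T^2}\big(\phi(1-\phi)+\dot\phi\big)\le-\frac{c\mu\phi}T.$$
As $\tau_+^2+\tau_-^2\ge r^2/2$, we obtain
$$Q(e)\le-c\mu\phi\,r^2/T+o(rM^{3/2}).$$
Finally, $\phi\ge ce^{\zeta/2}\ge c\sqrt{T\mu}$ and $r^2\ge8T$. Hence $\mu\phi r^2/T\ge c_\Lambda rM^{3/2}$, and the first term absorbs the error. Using $r^2\ge8T$ once more proves (3.19).

### Step 6. The contradiction

Suppose first that $p>1$. Then $\varpi(\sqrt T)=T^{s/2}$ and $s/2=1-1/p$.

If $\zeta>0$, then (3.1) and (3.2) give
$$G\ge cT\mu e^{-\zeta/p}=c\Lambda^{-1/2}T^{s/2}.$$
So (3.18) implies $\Lambda^{1/2}\le C$.

If $\zeta\le0$, then (3.5), (3.19) and $\gamma\le s/2$ give
$$f_{\min}|Q(e)|\ge c\mu^{1-p}e^{s\zeta/2}=c\Lambda^{(p-1)/2}T^{s/2}.$$
So (3.18) implies $\Lambda^{(p-1)/2}\le C$.

Now suppose that $p=1$. By (3.5) and (3.6), $T\le e^\zeta=\sqrt\Lambda\,T\mu=o(1)$. Hence $\zeta\le\zeta_0$, and
$$f_{\min}|Q(e)|\ge c\phi(\zeta)\ge c\Lambda\varpi(\sqrt T).$$
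We may assume that $\varpi>0$ on $(0,\infty)$. Then (3.18) implies $\Lambda\le C$.

In every case $C$ is independent of $\Lambda$. Fixing $\Lambda$ large enough at the outset gives a contradiction. This proves Proposition 5. ∎

## 4. Theorem 1, the examples and Corollary 3

**Proof of Theorem 1.** Lemma 4(a) and Proposition 5 give $\|u\|_{C^2}\le C$. This proves (b).

For (a), note that $\lambda[u]$ now stays in a fixed compact convex subset of $\Gamma$. On that set the equation is uniformly elliptic and concave. The Evans–Krylov–Caffarelli estimate for such equations with Hölder right-hand side [TWWY] gives $\|u\|_{C^{2,\alpha_0}}\le C$ for some $\alpha_0\in(0,\alpha)$.

The passage to the exponent $\alpha$ is standard (compare [Ch]). In a chart, for small $h$, the function $u(\cdot+h)-u$ solves a linear uniformly elliptic equation with coefficients bounded in $C^{\alpha_0}$. Its right side has $C^{\alpha_0}$ norm $O(\|h\|^{\alpha-\alpha_0})$. By the Schauder estimate, the second differences of $D^2u$ with step $h$ are $O(\|h\|^\alpha)$. Since $\alpha<1$, this bounds $D^2u$ in $C^\alpha$. ∎

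**The examples.** For Example 1 we adapt [JLZ, Lemma 2.1]. By Gårding's theory, $\log\mathsf P$ is concave on $\Gamma$, and
$$\mathsf P(\lambda+t\mathbf e_i)=\mathsf P(\lambda)\prod_j(1+t\rho_j)\quad\text{with all }\rho_j\ge0.$$
Thus $f_i=\sum\rho_j$, and $\lambda-t\mathbf e_i\in\Gamma$ whenever $t\ge0$ and $tf_i<1$. Since $\sigma_1>0$ on $\Gamma$, we get
$$f_i\ge1/\sigma_1(\lambda).\tag{4.1}$$

For Example 2, concavity is classical. Write $f=\sum_{j=l+1}^k\log q_j$ with $q_j=\sigma_j/\sigma_{j-1}$, and let $\lambda|i$ be $\lambda$ with its $i$-th entry removed. Newton's inequality and (4.1) for $\sigma_j$ give
$$\partial_iq_j=\frac{\sigma_{j-1}(\lambda|i)^2-\sigma_j(\lambda|i)\sigma_{j-2}(\lambda|i)}{\sigma_{j-1}^2}\ge\frac{\sigma_{j-1}(\lambda|i)^2}{j\,\sigma_{j-1}^2}\ge\frac{q_j^2}{j\,\sigma_1^2}.$$
Since $\max_jq_j\ge e^{f/(k-l)}$, we get $f_i\ge e^{f/(k-l)}/(k\sigma_1^2)$. Example 3 is immediate.

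**Proof of Corollary 3.** Suppose first that $\psi$ is smooth, and put $\bar\psi=f(\lambda[\bar u])$. As in [Su], consider the path
$$f(\lambda[u_t])=(1-t)\bar\psi+t\psi+c_t,\qquad0\le t\le1.$$
Evaluating at the extrema of $u_t-\bar u$ gives $-\max(\psi-\bar\psi)\le c_t\le0$. So the right side is at most $\psi$, and (S) holds along the path with the same constants. Theorem 1 and Schauder theory give closedness.

The linearization $(w,\dot c)\mapsto Lw-\dot c$, restricted to $\int_X w\,\omega^n=0$, has index zero. It is injective by the strong maximum principle. This gives openness.

In general, choose smooth $\psi_j\to\psi$ uniformly, bounded in $C^s$, with $\psi\le\psi_j\le\psi+\delta/2$. Theorem 1 lets us pass to the limit.

For the last assertion, let $\underline u=\bar u$ be the given admissible function, and add a large constant to $\psi$. Condition (S) then follows from the unboundedness of $f$ and the compactness of $X$. ∎

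## 5. Proof of Theorem 2

Let $q=p-1$ in case (i) and $q=1$ in case (ii). In case (iii), take $q$ so large that $2q/(q+1)>s$. Put $a=2q/(q+1)$. Then $s<a<2$ and $q(2-a)=a$. Choose an integer $m\ge2$ with $b:=a-2/m>s$.

Write $z=(z_1,z')$. For $0<\tau\le1$ define, on $\mathbb B_1$,
$$\rho=(|z_1|^2+|z'|^{2m}+\tau^2)^{1/2},\qquad V=\big((\rho^a)_{j\bar k}\big).$$
Since $\log\rho$ is plurisubharmonic, $V\ge0$. Let $\nu_1\ge\dots\ge\nu_n\ge0$ be its eigenvalues.

**The eigenvalues of $V$.** Say that a family of functions $w$ lies in $S^d$ if $|D^jw|\le C_j\rho^{d-j}$ for all $j$, uniformly in $\tau$. We have $\rho^d\in S^d$ and $S^dS^{d'}\subset S^{d+d'}$, and $S^d\subset S^{d'}$ for $d\ge d'$.

Since $|z'|\le\rho^{1/m}$, direct differentiation gives, for $j,k\ge2$,
$$V_{1\bar1}\in S^{a-2},\qquad V_{1\bar1}\ge\tfrac{a^2}4\rho^{a-2},\qquad V_{1\bar j}\in S^{(a-2+b)/2},\qquad V_{j\bar k}\in S^b.$$
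By interlacing, $\nu_j\le C\rho^b$ for $j\ge2$.

Restrict for the moment to small $|z|$ and $\tau$. The top eigenvalue of $\rho^{2-a}V\in S^0$ is then uniformly separated from the others, so it depends smoothly on the entries. Hence $\nu_1\in S^{a-2}$ and $1/\nu_1\in S^{2-a}$.

Expanding principal minors gives $\sigma_{j+1}(V)\in S^{a-2+jb}$. Put $\pi_j=\sigma_j(\nu_2,\dots,\nu_n)$. Then $\pi_n=0$ and $\pi_j=(\sigma_{j+1}(V)-\pi_{j+1})/\nu_1$. Downward induction gives
$$\pi_1,\dots,\pi_{n-1}\in S^b.\tag{5.1}$$

**The solutions.** Let $\eta$ be a cutoff function supported in $\mathbb B_1$ and equal to $1$ on $\mathbb B_{1/2}$. Set
$$u_\tau=\eta\,(-\epsilon|z|^2+\epsilon'\rho^a),\qquad0<\epsilon'\ll\epsilon\ll1,$$
with $\epsilon,\epsilon'$ independent of $\tau$.

Outside $\mathbb B_{1/2}$ we have $\lambda[u_\tau]=\mathbf 1+O(\epsilon)$. On $\mathbb B_{1/2}$ we have $\lambda_j=1-\epsilon+\epsilon'\nu_j$, and $\lambda_j\le1-\epsilon/2$ for $j\ge2$. Thus $u_\tau$ is admissible, and $\lambda_1(0)\ge c\tau^{a-2}\to\infty$.

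**The subsolution.** In all three cases, $f_\infty(x)=\lim_{t\to\infty}f(t,x,\dots,x)$ is finite and strictly increasing in $x>0$, and $f_\infty(1)>f(\mathbf 1)$. Hence
$$\psi_\tau\le\max\{f(\mathbf 1)+C\epsilon,\ f_\infty(1-\epsilon/2)\}<f_\infty(1).$$
So $\underline u=0$ satisfies (S) for a fixed large $R$ and a fixed small $\delta$.

**Regularity of $\psi_\tau$.** Away from the origin, $\psi_\tau$ is bounded in $C^\infty$. We claim that near the origin $\psi_\tau$ differs from a constant by an element of $S^b$.

In cases (i) and (iii), $f=\sum h(\lambda_j)$, where $h$ is analytic and $|h^{(j)}(t)|\le C_jt^{-q-j}$ for $t\ge1/2$. So $h(\lambda_1)\in S^{q(2-a)}=S^a\subset S^b$. The sum $\sum_{j\ge2}h(\lambda_j)$ is a symmetric analytic function of $(\nu_2,\dots,\nu_n)$ near $0$. It is therefore an analytic function of $(\pi_1,\dots,\pi_{n-1})$, and the claim follows from (5.1).

In case (ii), write $\lambda'=(\lambda_2,\dots,\lambda_n)$. Then
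$$\psi_\tau=\log\frac{\sigma_{k-1}(\lambda')+\sigma_k(\lambda')/\lambda_1}{\sigma_{l-1}(\lambda')+\sigma_l(\lambda')/\lambda_1}.$$
This is a smooth function of $(1/\lambda_1,\pi_1,\dots,\pi_{n-1})$ near $0$. Here $a=1$, so $1/\lambda_1\in S^1\subset S^b$, and the claim follows.

Finally, $S^b\subset S^s$, and a family $w\in S^s$ is bounded in $C^s$. To see this for $s\le1$, recall that $\rho$ is uniformly Lipschitz. Estimate $|w(x)-w(y)|$ by the bound on $Dw$ when $|x-y|\le c\rho(x)$, and by the bounds on $w(x)$ and $w(y)$ otherwise. For $s>1$, apply the same argument to $Dw$. ∎
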